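\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\title[Optimal stability for an inverse source problem]{Optimal stability for an inverse source problem of the damped biharmonic plate equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the modulus of continuity for recovering a source in the three-dimensional damped biharmonic plate equation from multi-frequency boundary data. Upper and lower bounds of the same form are proved for every noise level, bandwidth and damping coefficient, and they remain valid when only the displacement is measured. The Lipschitz constant grows exponentially in the square root of the damping coefficient. The high frequency tail is of single logarithmic type and does not deteriorate with the damping. For Cauchy data we also find the exact exponential rate of the Lipschitz constant and the exact leading term of the modulus as the noise tends to zero. The proofs use a trace identity for the wave equation, interpolation along the curve of complex wavenumbers, and potential theory.
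\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be the displacement of a damped plate driven by a time-harmonic source,
\begin{equation}\label{eqn}
\Delta^2u(x,k)-k^2u(x,k)-\ii k\sigma u(x,k)=f(x),\quad x\in\R^3.
\end{equation}
Here $k>0$ is the wavenumber and $\sigma\ge0$ is the damping coefficient. The source $f$ is real-valued and supported in $\overline{B_a}$, where $B_a=\{|x|<a\}$ and $0<a<R$. We wish to recover $f$ from measurements on $\partial B_R$ for $0<k<K$. The size of the Cauchy data is measured by
\begin{equation}\label{data}
\D(f)^2=\int_0^K\!\!\int_{\partial B_R}\Big((k^4+k^2)|u|^2+k^2|\nabla u|^2+(k^2+1)|\Delta u|^2+|\nabla\Delta u|^2\Big)\dd s\dd k .
\end{equation}
Since the problem is linear, stability amounts to bounding $\|f\|_{L^2}$ in terms of $\epsilon=\D(f)$ and an a priori bound $\|f\|_{H^s}\le Q$.

Multi-frequency data were used for the Helmholtz source problem by Bao, Lin and Triki \cite{BLT}. Estimates that improve with $K$ were obtained in \cite{CIL,LY}, and in \cite{IL} for the attenuated equation. The undamped biharmonic operator is treated in \cite{LYZ1,WZ}, and a time-domain problem for a damped clamped plate in \cite{BG}. For \eqref{eqn}, Li, Yao and Zhao \cite{LYZ2} proved that for integers $s\ge4$ and small $\epsilon$,
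\begin{equation}\label{old}
\|f\|_{L^2}^2\le Ce^{C\sigma^2}\Big(\epsilon^2+\frac{Q^2}{(K\ln|\ln\epsilon|)^{(s-3)/2}}\Big).
\end{equation}
We know of no later improvement of \eqref{old} for this equation. The closest recent work is that of Qiu, Xu, Zhao and Zhao \cite{QXZZ} on the diffusion equation. Using polynomial interpolation at complex nodes, they obtain an upper bound of order $(E/\ln(2+E/\sqrt K))^{-s}$, where $E\approx\ln(Q/\epsilon)$. Their bound has no Lipschitz regime and does not tend to zero as $K\to\infty$ with $\epsilon$ fixed. For the truncated Fourier transform, Isaev and Novikov \cite{IN} proved logarithmic stability with any exponent below $s$ and gave instability examples. Optimal extrapolation of entire functions is studied in \cite{BDM}, and lower bounds for increasing stability in linear scattering problems are given in \cite{KSZ}.

We prove that for every $s>0$ and $0<\epsilon<Q$,
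\begin{equation}\label{new}
\|f\|_{L^2}\le Ce^{C\sqrt\sigma}\epsilon+CQ\Big(\sqrt K+\frac{E_0}{\ln(e+E_0/\sqrt K)}\Big)^{-s},\qquad E_0=\ln\frac Q\epsilon,
\end{equation}
where $C$ depends only on $a,R,s$. Compared with \eqref{old}, the exponent $\sigma^2$ becomes $\sqrt\sigma$, the tail has no damping factor, the double logarithm becomes a single one, and no derivatives are lost. Moreover, a single trace, $u$ or $\Delta u$, suffices. The estimate \eqref{new} follows from Theorem \ref{main}, which gives upper and lower bounds of the same form for all $(\epsilon,K,\sigma)$. We then compute two constants exactly. For fixed $K$ and $\sigma$, the worst-case error is asymptotic to $Q(a\ln E_0/E_0)^s$ as $\epsilon\to0$ (Theorem \ref{noise}). For $K=\infty$, the best Lipschitz constant is $\exp((\beta+o(1))R\sqrt\sigma)$ as $\sigma\to\infty$ (Theorem \ref{damping}). The number $\beta=\beta(a/R)$ solves an extremal problem for subharmonic functions, and it is given by an explicit integral when the source may fill $B_R$.

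The exponent $\sqrt\sigma$ is suggested by balancing the damping loss $e^{\sigma T}$ against the cost $e^{C/T}$ of observing a plate for a short time $T$ \cite{Miller}. Our proof, however, is carried out in the frequency domain. The data are values of an entire function on a curve that stays within distance $\sqrt\sigma$ of the real axis. We pass from the curve to the axis by interpolation of the kind used in \cite{QXZZ}. It is applied on many discs at once and the remainders are absorbed, in the spirit of Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{Kov}. The trace identity of Finch, Patch and Rakesh \cite{FPR} then recovers the norm of the source.

Section \ref{direct} relates the solution of the direct problem to entire functions. Section \ref{inverse} contains the stability theorems. Appendix \ref{appA} proves the interpolation estimate, and Appendix \ref{appB} constructs sources with small data.

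\section{The direct source problem}\label{direct}

Sources are always real-valued and supported in $\overline{B_a}$. We assume $a<R$, except in Lemmas \ref{far} and \ref{radial} and Section \ref{large}, where $a=R$ is allowed. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $a,R,s$. The symbol $\|\cdot\|$ without a subscript denotes the norm of $L^2(\partial B_R)$ or $L^2(\mathbb S^2)$. We put $\hat f(\xi)=\int f(x)e^{-\ii x\cdot\xi}\dd x$ and $\|f\|_{H^s}^2=(2\pi)^{-3}\int(1+|\xi|^2)^s|\hat f|^2\dd\xi$.

Let $\kappa=(k^2+\ii k\sigma)^{1/4}$ with $0\le\arg\kappa<\pi/8$, and let
\[
v(x,\zeta)=\int_{\R^3}\frac{e^{\ii\zeta|x-y|}}{4\pi|x-y|}f(y)\dd y,\quad \zeta\in\mathbb C.
\]
For $\sigma>0$, the unique tempered solution of \eqref{eqn} is given by the following formulas \cite[Section 2]{LYZ2}. For $\sigma=0$ they define the outgoing solution.
\begin{equation}\label{rep}
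u_0:=\kappa^2u=\tfrac12\big(v(\cdot,\kappa)-v(\cdot,\ii\kappa)\big),\qquad
u_1:=\Delta u=-\tfrac12\big(v(\cdot,\kappa)+v(\cdot,\ii\kappa)\big).
\end{equation}
Besides \eqref{data}, we use the single-trace norms
\[
\D_j(f)^2=\int_0^K(1+k)^{1/2}\|u_j(\cdot,k)\|^2\dd k,\quad j=0,1.
\]
Thus $\D_0$ involves only $u|_{\partial B_R}$, and $\D_1\le2\D$.

The modulus $t=|\kappa|$ is an increasing function of $k$. We write $\kappa=\gamma(t)$ and set
\[
\Lambda=|\kappa(K)|=\big(K^2(K^2+\sigma^2)\big)^{1/8}\ge\sqrt K,\qquad 0<K\le\infty .
\]

\begin{lemma}\label{curve}
We have $k\le t^2$ and
\begin{gather}
|\gamma(t)-t|\le\tfrac12\min\{t,\sqrt\sigma\},\qquad \Re\gamma(t)\ge\Im\gamma(t)\ge\frac{t\sigma}{4(t^2+\sigma)},\label{geom}\\
\frac{{\rm d}k}{{\rm d}t}\le\frac{4(1+t)^3}{1+\sigma},\qquad t^2\frac{{\rm d}t}{{\rm d}k}\le(1+\sigma)(1+t^{-1})(1+k)^{1/2}.\label{jac}
\end{gather}
\end{lemma}

\begin{proof}
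Since $t^4=k\sqrt{k^2+\sigma^2}$, we have $k\le t^2\le\sqrt{k^2+\sigma^2}\le t^2+\sigma$. The angle $\phi=\arg\kappa$ satisfies $\sin4\phi=\sigma/\sqrt{k^2+\sigma^2}$. Hence $\phi\le\frac\pi8\min\{1,\sigma/t^2\}$ and $4\sin\phi\ge\sigma/(t^2+\sigma)$, which give \eqref{geom}.

Logarithmic differentiation gives $t/(4k)\le{\rm d}t/{\rm d}k\le t/(2k)$. The first part of \eqref{jac} follows from $(1+\sigma)k\le t^2+t^4$. For the second, use $t^4\le(1+\sigma)k(1+k)$. It gives $t^3/(2k)\le(1+\sigma)/t$ for $k\le1$, and $t^3/(2k)\le(1+\sigma)k^{1/2}$ for $k\ge1$.
\end{proof}

\begin{lemma}\label{trace}
Let $f\in H^s(\R^3)$, $s>0$, and $j\in\{0,1\}$. There is an entire function $G$ with values in $L^2(\partial B_R)$ such that $\|G(\kappa)\|=2|\kappa|\,\|u_j(\cdot,k)\|$ for $k>0$ and, for all $\lambda,r\ge1$,
\begin{gather}
\|f\|_{L^2}^2\le C\int_0^\lambda\|G(\xi)\|^2\dd\xi+C\lambda^{-2s}\|f\|_{H^s}^2,\label{low}\\
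\int_{-r}^r\int_{-r}^\infty\|G(\xi+\ii\eta)\|^2\dd\xi\dd\eta\le e^{Cr}\|f\|_{L^2}^2.\label{strip}
\end{gather}
\end{lemma}

\begin{proof}
Fix $a<a'<R$, and first let $f\in C_0^\infty(B_{a'})$. The function $w(x,\tau)=(4\pi\tau)^{-1}\int_{|y-x|=\tau}f\dd s$ solves the wave equation with initial data $(0,f)$. Let $h=Tf$ be the restriction of $\partial_\tau w$ to $\partial B_R\times(0,\infty)$, extended by zero to $\tau\le0$. It is supported in $R-a'\le\tau\le R+a'$. The trace identity of \cite{FPR} states that
\[
\int_0^\infty\tau\|h(\tau)\|^2\dd\tau=\frac R2\|f\|_{L^2}^2 .
\]
Hence the norm of $h$ in $L^2(\R;L^2(\partial B_R))$ is equivalent to $\|f\|_{L^2}$. Polar coordinates and an integration by parts give
\[
\zeta v(\cdot,\zeta)=\ii\int_0^\infty e^{\ii\zeta\tau}h(\tau)\dd\tau\quad\text{on }\partial B_R.
\]
Both facts extend by density to $L^2$ sources.

Let $\chi\in C_0^\infty(B_{a'})$ equal $1$ on $B_a$. Since $\partial_\tau^2T=T\Delta$, the map $f\mapsto T(\chi f)$ is bounded from $H^m(\R^3)$ to $H^m(\R;L^2(\partial B_R))$ for every even $m\ge0$. By interpolation it is bounded for $m=s$.

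Now set
\[
G(\zeta)=\int_0^\infty\big(\ii e^{\ii\zeta\tau}-(-1)^je^{-\zeta\tau}\big)h(\tau)\dd\tau .
\]
By \eqref{rep}, $G(\kappa)=2(-1)^j\kappa u_j$. Since $h$ is real, $\Im G(\xi)=\int_0^\infty\cos(\xi\tau)h\dd\tau$ for real $\xi$. Plancherel's theorem and the $H^s$ bound on $h$ give \eqref{low}. In \eqref{strip}, the first term of $G$ is estimated by Plancherel's theorem on each horizontal line. The second term has norm at most $Ce^{2Rr-(R-a')\max\{\xi,0\}}\|f\|_{L^2}$, which is square integrable over the half-strip.
\end{proof}

For the exact constants we use instead the entire function $F(\zeta)=\hat f(\zeta\,\cdot)$ with values in $L^2(\mathbb S^2)$. It satisfies $\|F(-\zeta)\|=\|F(\bar\zeta)\|=\|F(\zeta)\|$ and
\begin{equation}\label{PW}
\|F(\zeta)\|\le Ce^{a|\Im\zeta|}\|f\|_{L^2},\qquad \|f\|_{L^2}^2=\frac1{(2\pi)^3}\int_0^\infty\xi^2\|F(\xi)\|^2\dd\xi .
\end{equation}

\begin{lemma}\label{far}
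For $k>0$ we have $\|F(\kappa)\|\le4\pi e^{R\Im\kappa}\|\kappa^2u-\Delta u\|$.
\end{lemma}

\begin{proof}
By density we may assume $f\in C_0^\infty(B_R)$. Let $Y_l^m$ be orthonormal spherical harmonics, and put $c_{lm}=\int j_l(\kappa|y|)\overline{Y_l^m(y/|y|)}f(y)\dd y$. The addition theorems give
\[
F(\kappa)=4\pi\sum_{l,m}(-\ii)^lc_{lm}Y_l^m,\qquad v(R\,\cdot,\kappa)=\ii\kappa\sum_{l,m}h_l^{(1)}(\kappa R)c_{lm}Y_l^m .
\]
Since $\kappa^2u-\Delta u=v(\cdot,\kappa)$, it suffices to show that $p_l(z)=ze^{-\ii z}h_l^{(1)}(z)$ satisfies $|p_l(z)|\ge1$ for $\Im z\ge0$.

The function $p_l$ is a polynomial in $1/z$ with unimodular constant term, and $|p_l|\ge1$ on the real axis \cite[\S10.49]{DLMF}. A zero with $\Im z>0$ would make $z^2\notin[0,\infty)$ a Dirichlet eigenvalue of $-\Delta$ outside the unit ball, which is impossible. So the maximum principle applies to $1/p_l$ in the upper half-plane.
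\end{proof}

\begin{lemma}\label{radial}
Let $F$ be a scalar even entire function that is real on $\R$ and satisfies $|F(\zeta)|\le C_F(1+|\zeta|)^{-2}e^{a|\Im\zeta|}$. Then $\hat f(\xi)=F(|\xi|)$ defines a radial source supported in $\overline{B_a}$, and
\[
(1+\sigma)\big(\D(f)^2+\D_0(f)^2+\D_1(f)^2\big)\le C\int_0^\Lambda(1+t)^7W(t)^2\dd t,
\]
where $W(t)=e^{-R\Im\gamma(t)}|F(\gamma(t))|+e^{-R\Re\gamma(t)}|F(\ii\gamma(t))|$.
\end{lemma}

\begin{proof}
The function $|x|f(x)$ is a multiple of the sine transform of $\xi F(\xi)$, so the Paley--Wiener theorem gives the support. For $|x|>a$ we have $v(x,\zeta)=F(\zeta)e^{\ii\zeta|x|}/(4\pi|x|)$. By \eqref{rep}, $|u_j|\le CW$ and $|\nabla u_j|\le C(1+t)W$ on $\partial B_R$. Since $k\le t^2$, the integrand of each of the three norms is at most $C(1+t)^4W^2$. Now change variables using \eqref{jac}.
\end{proof}

\section{The inverse source problem}\label{inverse}

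For $s>0$, let $\mathcal C_Q$ be the set of real $f\in H^s(\R^3)$ supported in $\overline{B_a}$ with $\|f\|_{H^s}\le Q$. The modulus of continuity of the inverse problem is
\[
\omega(\epsilon)=\sup\{\|f\|_{L^2}: f\in\mathcal C_Q,\ \D(f)\le\epsilon\}.
\]
We define $\omega_j(\epsilon)$ in the same way with $\D_j$ in place of $\D$. By homogeneity, we take $Q=1$ in the proofs.

\subsection{Two-sided stability estimates}

The first lemma bounds the cost of resolving the source up to the spatial frequency $\lambda$.

\begin{lemma}\label{cost}
Let $f\in H^s(\R^3)$, $j\in\{0,1\}$ and $\lambda\ge1$. Then
\[
\|f\|_{L^2}\le e^{C\Phi(\lambda)}\sqrt{1+\sigma}\,\D_j(f)+C\lambda^{-s}\|f\|_{H^s},
\]
where
\[
\Phi(\lambda)=\begin{cases}\min\{\lambda,1+\sqrt\sigma\},&\lambda\le\Lambda,\\ \lambda\ln(e\lambda/\Lambda),&\lambda>\Lambda.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $G$ be as in Lemma \ref{trace} and let $\delta=\sqrt{1+\sigma}\,\D_j(f)$. By \eqref{jac},
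\begin{equation}\label{oncurve}
\int_{t_0}^\Lambda\|G(\gamma(t))\|^2\dd t\le4(1+t_0^{-1})\delta^2,\quad 0<t_0<\Lambda .
\end{equation}

Suppose first that $\lambda\le\Lambda$, and put $r=\Phi(\lambda)\in[1,\lambda]$. Divide $[0,\lambda]$ into equal intervals $J_m$ of length between $r/2$ and $r$. Let $x_m$ be the midpoint of $J_m$ and $I_m$ its right half. By \eqref{geom}, both $J_m$ and $\gamma(I_m)$ lie in the disc $|\zeta-x_m|\le r$. Apply Lemma \ref{interp} with $r'=5r$, and bound the maximum on the outer circle by the mean value inequality. For every $n\ge1$ this gives
\[
\int_{J_m}\|G(\xi)\|^2\dd\xi\le C^n\int_{I_m}\|G(\gamma(t))\|^2\dd t+C4^{-n}\iint_{|\xi+\ii\eta-x_m|\le6r}\|G(\xi+\ii\eta)\|^2\dd\xi\dd\eta .
\]
The discs of radius $6r$ have bounded overlap, and $I_m\subset[1/4,\Lambda]$. Summing over $m$ and using \eqref{strip} and \eqref{oncurve}, we get
\[
\int_0^\lambda\|G(\xi)\|^2\dd\xi\le C^n\delta^2+4^{-n}e^{Cr}\|f\|_{L^2}^2 .
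\]
Insert this in \eqref{low} and take $n=\lceil C_1r\rceil$. For a large fixed $C_1$, the last term is absorbed by the left side of \eqref{low}. This proves the claim for $\lambda\le\Lambda$.

If $\lambda>\Lambda$, apply Lemma \ref{interp} once, with $z_0=0$, $r=\lambda$, $r'=5\lambda$ and $I=[\Lambda/2,\Lambda]$. Since $1+2/\Lambda\le3\lambda/\Lambda$, the same estimates give
\[
\int_0^\lambda\|G(\xi)\|^2\dd\xi\le(C\lambda/\Lambda)^{2n+2}\delta^2+4^{-n}e^{C\lambda}\|f\|_{L^2}^2 .
\]
The choice $n=\lceil C_1\lambda\rceil$ finishes the proof.
\end{proof}

To state the main theorem, put
\[
\delta=\sqrt{1+\sigma}\,\epsilon,\quad E=\ln\Big(e+\frac Q\delta\Big),\quad M=\frac E{\ln(e+E/\Lambda)},\quad N=1+\Lambda+M,
\]
and
\[
\Omega_\alpha=\min\big\{e^{\alpha\sqrt\sigma}\delta,\ QE^{-s}\big\}+QN^{-s}.
\]
When $K=\infty$ we have $M=E$ and $N^{-s}=0$.

\begin{theorem}\label{main}
Let $0<a<R$ and $s>0$. There are $c,C>0$, depending only on $a,R,s$, such that
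\[
c\,\Omega_c\le\omega(\epsilon)\le C\,\Omega_C
\]
for all $\sigma\ge0$, $0<K\le\infty$ and $Q,\epsilon>0$. The same bounds hold for $\omega_0$ and $\omega_1$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Since $\D_1\le2\D$, Lemma \ref{cost} holds for all three norms. Let $f\in\mathcal C_1$ have data of size at most $\epsilon$. We first show that
\begin{equation}\label{logbound}
\|f\|_{L^2}\le C(1+M)^{-s}.
\end{equation}
Take $\lambda=c_0M$, where $c_0\le1/4$ is small. If $\lambda<1$, then \eqref{logbound} follows from $\|f\|_{L^2}\le1$. Otherwise $E\ge M\ge4$, so $\delta\le2e^{-E}$, and
\[
\Phi(\lambda)\le2\lambda\ln(e+E/\Lambda)=2c_0E .
\]
For small $c_0$, Lemma \ref{cost} gives $\|f\|_{L^2}\le2e^{-E/2}+CM^{-s}$, which implies \eqref{logbound}.

If $\Lambda\le E$, then $M\ge\Lambda/2$ because $x/\ln(e+x)$ is increasing. In this case \eqref{logbound} gives $\|f\|_{L^2}\le CN^{-s}$.

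If $\Lambda>E$, then $M\ge E/2$ and $N\le3\Lambda$. So \eqref{logbound} gives $\|f\|_{L^2}\le CE^{-s}$. Lemma \ref{cost} with $\lambda=\Lambda$, or with $\lambda\to\infty$ if $K=\infty$, gives $\|f\|_{L^2}\le Ce^{C\sqrt\sigma}\delta+CN^{-s}$. The smaller of these two bounds is at most $C\Omega_C$.

\emph{Lower bound.} The argument is the same for the three norms. Let $g_n$ be the sources of Lemma \ref{examples} with $\vartheta=1/2$. Taking a suitable multiple of $g_n$, we find
\begin{equation}\label{test}
\omega(\epsilon)\ge c\min\Big\{n^{-s},\ \frac{\delta}{\sqrt{1+\sigma}\,\D(g_n)}\Big\}.
\end{equation}
Note also that $\delta\ge e^{-E}$.

Suppose $K<\infty$, and let $n$ be an even integer in $[C_2N,C_2N+2]$. Put $x=E/\Lambda$. Since $N/\Lambda\ge1+x/\ln(e+x)\ge c(e+x)^{1/2}$, a large fixed $C_2$ ensures that
\[
n\ge\max\{n_0,\Lambda,2M\},\qquad n/(A\Lambda)\ge e\,(e+x)^{1/2}.
\]
Then \eqref{small1} gives $\sqrt{1+\sigma}\,\D(g_n)\le Cn^5e^{-n}e^{-E}\le C\delta$. By \eqref{test}, $\omega(\epsilon)\ge cN^{-s}$.

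Next, for any $K$, let $n$ be the largest even integer not exceeding $n_0+\min\{\sqrt\sigma,E/c_1\}$, with $c_1$ as in \eqref{small2}. Then $n\le CE$ and $e^{c_1n}\delta\ge\min\{e^{c_1\sqrt\sigma}\delta,1\}$. By \eqref{small2} and \eqref{test},
\[
\omega(\epsilon)\ge c\min\{E^{-s},e^{c_1\sqrt\sigma}\delta\}.
\]
Averaging the two lower bounds completes the proof.
\end{proof}

\begin{corollary}
The estimate \eqref{new} holds for $f\in\mathcal C_Q$ and $0<\epsilon<Q$ whenever one of $\D(f)$, $\D_0(f)$, $\D_1(f)$ is at most $\epsilon$.
\end{corollary}

\begin{proof}
If $E_0\le2\sqrt\sigma$, then $\|f\|_{L^2}\le Q\le e^{2\sqrt\sigma}\epsilon$. Otherwise $E\ge E_0/2$, because $\sqrt{1+\sigma}\le e^{\sqrt\sigma}$. Now use Theorem \ref{main}, the bound $\Lambda\ge\sqrt K$, and the monotonicity of $N$ in $E$ and $\Lambda$.
\end{proof}

Theorem \ref{main} exhibits a threshold. If $E\le c\sqrt\sigma$, then $\omega(\epsilon)\ge cQE^{-s}$ for every $K$, so the stability is only logarithmic however large the bandwidth is. Once $E$ is a large multiple of $\sqrt\sigma$, increasing $K$ reduces the error until it reaches the Lipschitz term.

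\subsection{The small noise limit}

\begin{theorem}\label{noise}
Fix $\sigma\ge0$ and $0<K<\infty$, and let $E_0=\ln(Q/\epsilon)$. As $\epsilon\to0$,
\[
\omega(\epsilon)=(1+o(1))\,Q\Big(\frac{a\ln E_0}{E_0}\Big)^s .
\]
\end{theorem}

\begin{proof}
Fix $0<\vartheta\le1/2$. In this proof constants may also depend on $\sigma,K,\vartheta$.

For the lower bound, take even integers $n\sim(1+\vartheta)E_0/\ln E_0$. By \eqref{small1}, $\D(g_n)\le e^{-(1+\vartheta+o(1))E_0}\le\epsilon$ for small $\epsilon$. Hence $\omega(\epsilon)\ge1/\|g_n\|_{H^s}$. Now use \eqref{norms} and let $\vartheta\to0$.

For the upper bound, let $f\in\mathcal C_1$ with $\D(f)\le\epsilon$. Lemma \ref{far} gives $\int_{\Lambda/2}^\Lambda\|F(\gamma(t))\|^2\dd t\le C\epsilon^2$. Apply Lemma \ref{interp} with $z_0=0$, $r=\Lambda$ and $r'=n=\lceil E_0/\ln E_0\rceil$. By \eqref{PW},
\begin{equation}\label{disc}
\max_{|\zeta|\le\Lambda}\|F(\zeta)\|\le C^n\epsilon+(C/n)^n\le e^{-(1-o(1))E_0}.
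\end{equation}

We propagate this bound with the function
\[
\Theta(z)=\Re\sqrt{1-z^2}+\ln|z|-\ln\big|1+\sqrt{1-z^2}\big| .
\]
It is harmonic off the origin and the real rays $|x|\ge1$, and it extends continuously by zero to these rays. On $(0,1)$ it is negative and increasing, since $\Theta'(x)=\sqrt{1-x^2}/x$. Also $\Re\sqrt{1-z^2}\ge|\Im z|$, so
\[
\Theta(z)\ge|\Im z|-\ln(1+2/|z|).
\]

Let $\mu=(1-\vartheta)E_0/\ln E_0$. Consider $\ln\|F(\zeta)\|-\mu\Theta(a\zeta/\mu)$ on the set $|\zeta|>\Lambda$ with the real rays $|\zeta|\ge\mu/a$ removed. This function is subharmonic. By \eqref{PW} it is bounded above, and it is at most $C$ on the rays. On $|\zeta|=\Lambda$, \eqref{disc} bounds it by $-(1-o(1))E_0+\mu\ln(C\mu)$, which is negative for small $\epsilon$. By the maximum principle it is at most $C$ throughout.

Together with \eqref{disc}, this gives $\|F(\xi)\|\le Ce^{-c\mu}$ for $0\le\xi\le(1-\vartheta)\mu/a$. Therefore
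\[
\|f\|_{L^2}^2\le C\mu^3e^{-2c\mu}+\big((1-\vartheta)\mu/a\big)^{-2s}.
\]
Letting $\epsilon\to0$ and then $\vartheta\to0$ proves the theorem.
\end{proof}

\subsection{The large damping limit}\label{large}

In this subsection $0<a\le R$ and $\sigma\ge1$. We have $\kappa(k)=\sqrt\sigma\,\kappa_1(k/\sigma)$, where $\kappa_1(y)=(y^2+\ii y)^{1/4}$. The curve $\kappa_1$ and its conjugate bound the domain
\[
\Sigma=\{z:|\arg z|<\pi/8,\ \Re z^4>(\Im z^4)^2\},
\]
which contains $(0,\infty)$. On $\overline\Sigma$, the function $|\Im z|$ is bounded and tends to zero at infinity.

The map $\Psi(z)=\cosh\big(\pi\sqrt{z^4-1/4}\big)$ takes $\Sigma$ conformally onto the right half-plane, and $\Psi(\kappa_1(y))=\ii\sinh\pi y$. For boundary values that are symmetric under conjugation, the Poisson kernel of $\Sigma$ is therefore
\[
p(z,y)=\Re\frac{2\Psi(z)\cosh\pi y}{\Psi(z)^2+\sinh^2\pi y},\quad y>0 .
\]
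The bounded harmonic function in $\Sigma$ with boundary values $|\Im z|$ is $\cH(z)=\int_0^\infty p(z,y)\Im\kappa_1(y)\dd y$. It tends to zero at infinity. Define
\begin{equation}\label{cstar}
c_*=\max_{x>0}\cH(x)=\max_{\psi>0}\int_0^\infty\frac{2\psi\cosh\pi y}{\psi^2+\sinh^2\pi y}\,\Im(y^2+\ii y)^{1/4}\dd y .
\end{equation}
A rough quadrature gives $c_*\approx0.22$. This value is not used below.

For $0<\rho\le1$, call a subharmonic function $V$ on $\mathbb C$ \emph{$\rho$-admissible} if
\[
V(z)\le\rho|\Im z|+O(1)\ \text{ on }\mathbb C,\qquad V(z)\le|\Im z|\ \text{ on }\pm\partial\Sigma .
\]
Let $\beta(\rho)$ be the supremum of $V(x)$ over all such $V$ and all $x\in\R$.

Put $U(z)=\cH(\pm z)$ on $\pm\Sigma$ and $U(z)=|\Im z|$ elsewhere. The maximum principle gives $U\ge|\Im z|$. Hence $U$ has the sub-mean value property on $\pm\partial\Sigma$, and so it is subharmonic. It is also uniformly continuous. Applying the maximum principle in $\pm\Sigma$ and in the complement of their closures shows that every admissible $V$ satisfies $V\le U$. Since $\rho U$ is $\rho$-admissible,
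\[
\rho c_*\le\beta(\rho)\le c_*,\qquad\beta(1)=c_* .
\]

\begin{theorem}\label{damping}
{\rm(i)} There is $C=C(R,s)$ such that, for $\sigma\ge1$ and $C\sigma^{3/2}\le K\le\infty$, every real $f\in H^s(\R^3)$ supported in $\overline{B_R}$ satisfies
\[
\|f\|_{L^2}\le C\sigma^3e^{c_*R\sqrt\sigma}\D(f)+CK^{-s/2}\|f\|_{H^s}.
\]

{\rm(ii)} Let $K=\infty$, and let $\mathcal L(\sigma)$ be the supremum of $\|f\|_{L^2}/\D(f)$ over nonzero real $f\in L^2$ supported in $\overline{B_a}$. Then
\[
\lim_{\sigma\to\infty}\frac{\ln\mathcal L(\sigma)}{\sqrt\sigma}=R\,\beta(a/R).
\]
The limit is the same if only smooth sources are allowed. In particular, $c_*$ cannot be replaced by a smaller number in {\rm(i)}.
\end{theorem}

\begin{proof}
\emph{Step 1: proof of {\rm(i)}.} Put $q(\zeta)=\zeta^2/(1+\zeta)^2$ and $b(k)=e^{-2R\Im\kappa}\|q(\kappa)F(\kappa)\|^2$. We have $|q(\kappa)|^2\le\min\{1,t^4\}$ and $t^4\min\{1,t^4\}\le2\sigma^2k^2$. So \eqref{PW} and Lemma \ref{far} give
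\begin{equation}\label{bk}
b(k)\le C\|f\|_{L^2}^2,\qquad\int_0^K(1+k)^2b(k)\dd k\le C\sigma^2\D(f)^2 .
\end{equation}
The function $\ln\|(qF)(\sqrt\sigma z)\|$ is subharmonic and bounded above in $\Sigma$, and it is symmetric under conjugation. Majorizing it by its Poisson integral and applying Jensen's inequality, we get
\begin{equation}\label{poisson}
\|(qF)(\sqrt\sigma z)\|^2\le e^{2R\sqrt\sigma\,\cH(z)}\,\frac1\sigma\int_0^\infty p(z,k/\sigma)\,b(k)\dd k,\quad z\in\Sigma .
\end{equation}

By \eqref{PW}, we can fix $\xi_1\in(0,1]$, depending only on $R$, so that the frequencies $\xi\le\xi_1$ carry at most a quarter of $\|f\|_{L^2}^2$. We claim that
\begin{equation}\label{kernel}
p(\xi/\sqrt\sigma,k/\sigma)\le C\sigma^2e^{-\pi|k-\xi^2|/\sigma},\quad\xi\ge\xi_1 .
\end{equation}
Let $x=\xi/\sqrt\sigma$ and $y=k/\sigma$. If $x^4\ge1/4$, then $\Psi(x)\ge1$ is comparable to $e^{\pi x^2}$, and
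\[
p\le4\min\{\Psi/\cosh\pi y,\ \cosh\pi y/\Psi\}.
\]
If $x^4<1/4$, then $2x^4\le\Psi(x)<1$ and $p\le2/(\Psi\cosh\pi y)$. In both cases \eqref{kernel} follows.

Let $\xi_2\ge\xi_1$, and let $\cH^*$ be the supremum of $\cH$ on $[\xi_2/\sqrt\sigma,\infty)$. Multiply \eqref{poisson} by $\xi^2$ and integrate, using $|q(\xi)|\ge c$ and
\[
\int_0^\infty\xi^2e^{-\pi|k-\xi^2|/\sigma}\dd\xi\le C\sigma(k+\sigma)^{1/2}.
\]
We use the second bound in \eqref{bk} for $k<K$ and the first for $k>K$. The result is
\begin{equation}\label{band}
\int_{\xi_2}^{\sqrt{K/2}}\xi^2\|F(\xi)\|^2\dd\xi\le Ce^{2R\sqrt\sigma\,\cH^*}\Big(\sigma^{9/2}\D(f)^2+\sigma^3K^{1/2}e^{-\frac{\pi K}{2\sigma}}\|f\|_{L^2}^2\Big),
\end{equation}
where the last term is absent if $K=\infty$.

Take $\xi_2=\xi_1$, so that $\cH^*\le c_*$. Suppose $X=K/\sigma\ge C_3\sqrt\sigma$ with $C_3\ge\max\{1,4c_*R\}$. Then the coefficient of $\|f\|_{L^2}^2$ in \eqref{band} is at most $CX^8e^{-X}$, so this term can be absorbed when $C_3$ is large. The frequencies above $\sqrt{K/2}$ contribute at most $CK^{-s}\|f\|_{H^s}^2$. This proves (i).

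\emph{Step 2: the upper bound in {\rm(ii)}.} Let $\rho=a/R$ and $m>0$. Suppose that $\sigma_j\to\infty$, $\|f_j\|_{L^2}=1$ and $\D(f_j)\le e^{-mR\sqrt{\sigma_j}}$. We must show that $m\le\beta(\rho)$.

Choose $X\ge1$ with $\cH\le m/2$ on $[X,\infty)$. By \eqref{band}, the frequencies above $X\sqrt{\sigma_j}$ contribute $o(1)$ to $\|f_j\|_{L^2}^2$. Hence $\|F_j(\sqrt{\sigma_j}x_j)\|\ge c\sigma_j^{-3/4}$ for some $x_j\in[0,X]$, with $c$ independent of $j$. The even subharmonic functions
\[
V_j(z)=\frac{\ln\|F_j(\sqrt{\sigma_j}z)\|}{R\sqrt{\sigma_j}}
\]
thus satisfy $V_j(x_j)\ge-o(1)$. By \eqref{PW}, $V_j\le\rho|\Im z|+o(1)$. Since $p(z,\cdot)$ is bounded for each $z\in\Sigma$, \eqref{bk} and \eqref{poisson} give $\limsup V_j\le\cH-m$ in $\Sigma$.

By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H1}, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $V$ such that $V=\limsup V_j$ almost everywhere and $\max_{[0,X]}V\ge\limsup\max_{[0,X]}V_j\ge0$. This $V$ is even. By the sub-mean value property, $V\le\rho|\Im z|$ on $\mathbb C$ and $V\le\cH-m$ in $\Sigma$.

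A domain is non-thin at each of its boundary points \cite[Theorem 3.8.3]{Ran}. That is, $V(z)$ equals the upper limit of $V$ at $z\in\partial\Sigma$ taken from within $\Sigma$. Hence $V\le|\Im z|-m$ on $\pm\partial\Sigma$. So $V+m$ is $\rho$-admissible, and $m\le\beta(\rho)$.

\emph{Step 3: the lower bound in {\rm(ii)}.} Let $V$ be $\rho$-admissible, with $V(x_0)>0$ at a real point $x_0$. Then $x_0\ne0$. Replace $V$ by the maximum of $V(\pm z)$, $V(\pm\bar z)$ and $\rho|\Im z|$. We may then assume that $V$ is symmetric in both axes, that $V-\rho|\Im z|$ is bounded, and that $x_0>0$.

Fix $0<\vartheta<1$. Convolving $V$ with a radial mollifier of small support gives a symmetric, globally Lipschitz subharmonic function $\tilde V$ with
\[
V\le\tilde V\le U+\vartheta,\qquad \tilde V\le\rho|\Im z|+O(1).
\]
Put $\xi_0=\sqrt\sigma x_0$ and $\varphi(\zeta)=(1-\vartheta)R\sqrt\sigma\,\tilde V(\zeta/\sqrt\sigma)$. The Lipschitz constant of $\varphi$ does not depend on $\sigma$. In the rest of the proof, constants may depend on $V,x_0,\vartheta$, but not on $\sigma$.

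We use H\"ormander's extension theorem \cite[Theorem 4.4.3]{H2} in the following form. For a Lipschitz subharmonic function $\varphi$ on $\mathbb C$, there is an entire function $g$ with $g(\xi_0)=e^{\varphi(\xi_0)}$ and
\[
\int_{\mathbb C}|g|^2e^{-2\varphi}(1+|\zeta-\xi_0|^2)^{-3}\le C,
\]
where $C$ depends only on the Lipschitz constant. The mean value inequality then gives $|g(\zeta)|\le C(1+|\zeta-\xi_0|)^3e^{\varphi(\zeta)}$. Averaging $g$ with $\overline{g(\bar\zeta)}$, we may assume that $g$ is real on $\R$.

Let $\chi\in C_0^\infty(-\vartheta a,\vartheta a)$ be real and even with integral $1$, and set
\[
F(\zeta)=g(\zeta)\hat\chi(\zeta-\xi_0)+g(-\zeta)\hat\chi(\zeta+\xi_0).
\]
Then $F(\xi_0)=(1+o(1))e^{\varphi(\xi_0)}$ as $\sigma\to\infty$, and for every $l\ge0$,
\[
|F(\zeta)|\le C_l\,\sigma^{l/2}(1+|\zeta|)^{-l}e^{\varphi(\zeta)+\vartheta a|\Im\zeta|}.
\]
Since $(1-\vartheta)R\rho+\vartheta a=a$, Lemma \ref{radial} provides a smooth source $f$ supported in $\overline{B_a}$. By \eqref{PW}, $\|f\|_{L^2}\ge ce^{(1-\vartheta)R\sqrt\sigma V(x_0)}$ for large $\sigma$.

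At the points $z=\kappa/\sqrt\sigma$ and $z=\ii\kappa/\sqrt\sigma$ we have $U(z)=|\Im z|$. Taking $l=6$, we get $W(t)\le C\sigma^3(1+t)^{-6}e^{\vartheta R\sqrt\sigma}$, and hence $\D(f)\le C\sigma^3e^{\vartheta R\sqrt\sigma}$. Therefore
\[
\liminf_{\sigma\to\infty}\sigma^{-1/2}\ln\mathcal L(\sigma)\ge R\big((1-\vartheta)V(x_0)-\vartheta\big).
\]
Let $\vartheta\to0$ and take the supremum over $V$ and $x_0$.
\end{proof}

Theorems \ref{noise} and \ref{damping} use both $u$ and $\Delta u$. For a single trace, Theorem \ref{main} gives the same orders, but we have not determined the exact constants. We also have no closed formula for $\beta(\rho)$ when $\rho<1$.

\appendix

\section{An interpolation estimate}\label{appA}

The following is a vector-valued form of the interpolation argument in \cite[Section 3]{QXZZ}, with an arbitrary center and outer radius.

\begin{lemma}\label{interp}
Let $G$ be an entire function with values in a Hilbert space. Let $I\subset(0,\infty)$ be a compact interval of length $\ell>0$ such that $\gamma(I)\subset\{|\zeta-z_0|\le r\}$. For all integers $n\ge1$ and all $r'\ge5r$,
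\[
\max_{|\zeta-z_0|\le r}\|G\|\le\Big(\frac{24r}\ell\Big)^n\Big(\frac1\ell\int_I\|G(\gamma(t))\|^2\dd t\Big)^{1/2}+2\Big(\frac{2r}{r'-r}\Big)^n\max_{|\zeta-z_0|=r'}\|G\| .
\]
\end{lemma}

\begin{proof}
Let $\eta^2=\ell^{-1}\int_I\|G(\gamma(t))\|^2\dd t$. By averaging over translations, we can choose $t_1<\dots<t_n$ in $I$, with spacing $\ell/n$, such that $\sum_j\|G(\gamma(t_j))\|^2\le n\eta^2$. Put $\zeta_j=\gamma(t_j)$. Since $|\gamma(t)|=t$, we have $|\zeta_i-\zeta_j|\ge|i-j|\ell/n$ and $\ell\le2r$.

On the disc $|\zeta-z_0|\le r$, the Lagrange polynomial $P$ that interpolates $G$ at these nodes satisfies
\begin{align*}
\|P(\zeta)\|&\le\sqrt n\,\eta\sum_{j=1}^n\frac{(2rn/\ell)^{n-1}}{(j-1)!\,(n-j)!}\\
&=\sqrt n\,\eta\Big(\frac{4r}\ell\Big)^{n-1}\frac{n^n}{n!}\le\Big(\frac{24r}\ell\Big)^n\eta .
\end{align*}
The second term in the estimate comes from Hermite's formula
\[
G(\zeta)-P(\zeta)=\frac1{2\pi\ii}\int_{|z-z_0|=r'}\frac{G(z)}{z-\zeta}\prod_{j=1}^n\frac{\zeta-\zeta_j}{z-\zeta_j}\dd z .\qedhere
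\]
\end{proof}

\section{Sources with small data}\label{appB}

\begin{lemma}\label{examples}
Let $a<R$ and $0<\vartheta\le1/2$, and fix an even integer $n_0>s+6$. For even $n\ge n_0$ there are radial sources $g_n$, independent of $\sigma$ and $K$, such that $\|g_n\|_{L^2}=1$, $\|g_n\|_{H^s}\le Cn^s$, and
\begin{gather}
\limsup_{n\to\infty}n^{-s}\|g_n\|_{H^s}\le\Big(\frac{1+\vartheta}{(1-\vartheta)a}\Big)^s,\label{norms}\\
\sqrt{1+\sigma}\,\D(g_n)\le Cn^5(A\Lambda/n)^n\quad\text{if }n\ge\Lambda,\label{small1}\\
\sqrt{1+\sigma}\,\D(g_n)\le Ce^{-c_1n}\quad\text{if }n\le n_0+\sqrt\sigma .\label{small2}
\end{gather}
The last two bounds also hold for $\D_0$ and $\D_1$. The positive constants $A,C,c_1$ depend only on $a,R,s,\vartheta$.
\end{lemma}

\begin{proof}
Put $b=(1-\vartheta)a$, $d=\vartheta a$ and $\xi_n=(n+\frac12)/b$. Define
\[
F_n(\zeta)=j_n(b\zeta)\big(L_n(\zeta-\xi_n)+L_n(\zeta+\xi_n)\big),\qquad L_n(\zeta)=\Big(\frac{\sin(d\zeta/n)}{d\zeta/n}\Big)^n .
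\]
This function is even, entire and real on $\R$. The spherical Bessel function satisfies
\[
|j_n(z)|\le e^{|\Im z|}\min\{1,(2|z|/n)^n\},\qquad j_n(n+\tfrac12)\ge cn^{-5/6};
\]
see \cite[\S\S10.14, 10.19, 10.54]{DLMF}. Also $|\sin z/z|\le e^{|\Im z|}\min\{1,1/|z|\}$. With $A=\max\{2b,2/d,4/b\}$, it follows that
\begin{equation}\label{Fn}
|F_n(\zeta)|\le2e^{a|\Im\zeta|}m_n(|\zeta|),\qquad m_n(t)=\min\{1,(At/n)^n,(An/t)^n\}.
\end{equation}
For the third entry, note that $|\zeta\pm\xi_n|\ge|\zeta|/2$ when $|\zeta|\ge2\xi_n$, while $An/|\zeta|\ge1$ otherwise.

Let $f_n$ be the source given by Lemma \ref{radial}, and let $g_n=f_n/\|f_n\|_{L^2}$. Since $L_n\ge0$ on $\R$, \eqref{PW} gives $\|f_n\|_{L^2}\ge cF_n(\xi_n)\ge c/n$.

For $\xi\ge(1+\vartheta)\xi_n$ we have $|F_n(\xi)|\le2\min\{q_0^n,(An/\xi)^n\}$, where $q_0=\sup_{x\ge d\vartheta/b}|\sin x/x|<1$. These frequencies contribute $O(e^{-cn})$ to $\|f_n\|_{H^s}^2$. Hence
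\[
\|g_n\|_{H^s}^2\le\big(1+(1+\vartheta)^2\xi_n^2\big)^s+Cn^2e^{-cn},
\]
which proves both bounds on $\|g_n\|_{H^s}$.

By \eqref{Fn} and $\Re\gamma\ge\Im\gamma$, the function $W$ of Lemma \ref{radial} satisfies
\[
W(t)\le4e^{-(R-a)\Im\gamma(t)}m_n(t).
\]
Using $m_n(t)\le(A\Lambda/n)^n$ on $(0,\Lambda)$ gives \eqref{small1}.

For $n<2n_0$, \eqref{small2} holds because $\int_0^\infty(1+t)^7m_n^2\dd t$ is finite. If $2n_0\le n\le n_0+\sqrt\sigma$, then $\sigma\ge n^2/4$, and we split the integral into three parts. For $t\le n/(2A)$ we have $m_n\le2^{-n}$. For $t\ge2An$ we use $m_n\le(An/t)^n$. In between, \eqref{geom} gives $\Im\gamma(t)\ge cn$. Altogether
\[
\int_0^\infty(1+t)^7W^2\dd t\le Cn^8e^{-cn},
\]
and \eqref{small2} follows.
\end{proof}

\end{document}
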